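\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{A short proof of the Pfaffian correlations for the circular generalized plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The circular unitary and symplectic ensembles are the two extreme cases of a two-component generalized plasma. Forrester and Sinclair showed that every correlation function of this plasma is a Pfaffian, and found the kernel both for the finite system and in the bulk. We derive their result from the Vandermonde determinant and one identity in an exterior algebra, the latter being checked on basis vectors. No generating functional, skew orthogonal polynomials or matrix inversion are needed, and the particle numbers may have either parity. The kernel is then used to show that perfect screening holds for each species separately.
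\end{abstract}

\section{Introduction}
\subsection{Correlations in the circular ensembles}
The eigenvalues of Dyson's circular ensembles have a probability density function (PDF) proportional to $\prod_{j<l}|e^{i\theta_l}-e^{i\theta_j}|^\beta$, with $\beta=1,2$ or $4$; see \cite{Fo10}. Their $k$-point correlations were found in \cite{Dy70}. In the bulk at unit density, the results for $\beta=2$ and $\beta=4$ are respectively
\begin{equation}\label{dyson}
\det\Big[\frac{\sin\pi(x_j-x_l)}{\pi(x_j-x_l)}\Big]_{j,l=1,\dots,k},
\qquad
\Pf\Big([K(x_j-x_l)]_{j,l=1,\dots,k}\,Z_{2k}^{-1}\Big),
\end{equation}
where
$$
K(x)=\begin{bmatrix} S(x)&\int_0^xS(t)\,dt\\ S'(x)&S(x)\end{bmatrix},\qquad
S(x)=\frac{\sin2\pi x}{2\pi x},\qquad
Z_{2k}=\mathbb I_k\otimes\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
$$

\subsection{The generalized plasma and earlier work}
Forrester and Jancovici \cite{FJ84} introduced a system containing both of these cases. It has $N_1$ Roman ($R$) particles at angles $\theta_j$ and $N_2$ Greek ($G$) particles at angles $\phi_\alpha$, all in $[0,2\pi]$. Its PDF is $W/C(N_1,N_2)$, where $C(N_1,N_2)$ is the normalization and
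\begin{equation}\label{W}
W=\prod_{1\le j<l\le N_1}|e^{i\theta_l}-e^{i\theta_j}|^2
\prod_{1\le\alpha<\beta\le N_2}|e^{i\phi_\beta}-e^{i\phi_\alpha}|^4
\prod_{j=1}^{N_1}\prod_{\alpha=1}^{N_2}|e^{i\phi_\alpha}-e^{i\theta_j}|^2 .
\end{equation}
The correlation functions are
\begin{equation}\label{rho}
\rho_{(k_1,k_2)}=\frac{N_1!\,N_2!}{(N_1-k_1)!\,(N_2-k_2)!\,C(N_1,N_2)}
\int W\prod_{j>k_1}d\theta_j\prod_{\alpha>k_2}d\phi_\alpha ,
\end{equation}
taken to be zero if $k_1>N_1$ or $k_2>N_2$. Throughout we put $N=N_1+N_2$ and $k=k_1+k_2$. The arguments of (\ref{rho}) are written $x_1,\dots,x_k$, and $s_j\in\{R,G\}$ is the species of $x_j$.

The two-point functions were computed in \cite{FJ84} by factoring $W$ into a Vandermonde and a confluent Vandermonde determinant. For $N_1$ even, Forrester and Sinclair \cite[Props.~2.3 and 2.4]{FS11} evaluated all of the functions (\ref{rho}), and their bulk limits, as Pfaffians. Their proof begins with a Pfaffian formula for the Vandermonde product \cite{IO06}, and uses it to express a generating functional as a coefficient of a Pfaffian depending on a parameter $\zeta$. It then constructs skew orthogonal polynomials and applies a general correlation formula of Mays (see also \cite{BS09}). Finally it takes $\zeta\to\infty$, which requires the cancellation of a divergent term.

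The closest later work known to us is that of Ma\~nas \cite[\S3.1]{Ma26}, who shows that the analogous unitary--symplectic mixture with real coordinates is a Pfaffian process. There a bordered de Bruijn integral gives the generating functional. This is expanded in rank-two insertions, and the kernel is expressed through the inverse of the bordered Gram matrix. For the corresponding one-component theory see \cite{TW98} and \cite[Cor.~1.3]{Ra00}.

\subsection{Aim of this paper}
We will evaluate the integral (\ref{rho}) directly. Each particle is assigned a 2-form, in such a way that two things hold.
\begin{enumerate}
\item A product of $N$ of these forms is proportional to $W$ if $N_1$ of them are Roman, and is zero otherwise.
\item The integral of the form over position and species is a sum of $N$ monomials with no generator in common.
\end{enumerate}
The Pfaffian and its entries then follow from an identity whose proof takes a few lines. This one step replaces the de Bruijn integration, the generating functional and the extraction of its coefficients, which both routes above require. Property 2 removes the need to skew orthogonalize or to invert a matrix. The complete proof is Section 2, which quotes nothing beyond the Vandermonde determinant. Section 3 gives consequences, and the Appendix translates our notation into that of \cite{FS11}.

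Several ingredients have precedents. The factorization of $W$ is that of \cite{FJ84}, and our $N_1$ extra generators play the role of the border in \cite{Ma26}. Merging two species by means of a weight that vanishes for the wrong particle numbers is a device used by Rains \cite[Cor.~1.2]{Ra00}. Log-gas particles are represented by exterior forms in \cite{Si12,SW25}. Proposition \ref{pWick} is a version of the classical fermionic Wick theorem, whose use for eigenvalue correlations is noted, for example, in \cite{So07}. Our contribution is the choice of forms (\ref{fields}) and the direct argument that it allows.

\section{Correlations for the generalized plasma on the circle}
\subsection{The Boltzmann factor as an exterior product}
Let $N_1,N_2\ge0$ be arbitrary. Write $\Lambda_n=\{j-(n+1)/2:\ j=1,\dots,n\}$, and set
$$
P=\Lambda_{N_1+2N_2},\qquad P_R=\Lambda_{N_1}\subseteq P,\qquad P_G=P\setminus P_R .
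$$
These sets are symmetric under $p\mapsto-p$, and $0\notin P_G$. The sum of any two elements of $P$ is an integer.

Let $V$ be the complex vector space of dimension $2N$ with basis $a_p$ $(p\in P)$, $b_p$ $(p\in P_R)$. Products are taken in the exterior algebra of $V$, so vectors anticommute and 2-forms commute. Integrals and limits are taken coefficientwise. For real $x$ define the vectors
\begin{equation}\label{fields}
\psi(x)=\sum_{p\in P}a_pe^{ipx},\quad
\chi_G(x)=\sum_{p\in P}\frac p2\,a_pe^{ipx},\quad
\chi_R(x)=\sum_{p\in P_R}\Big(b_p-\frac p2\,a_p\Big)e^{ipx},
\end{equation}
and assign to a particle of species $s$ at $x$ the 2-form $\gamma_s(x)=\psi(x)\chi_s(x)$.

\begin{proposition}\label{pW}
A product of $N$ forms $\gamma_s(x)$, at any points, vanishes unless exactly $N_1$ of them are Roman. In that case
\begin{equation}\label{prod}
\prod_{j=1}^{N_1}\gamma_R(\theta_j)\prod_{\alpha=1}^{N_2}\gamma_G(\phi_\alpha)=W\,\tau,
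\end{equation}
where the $2N$-form $\tau$ does not depend on the angles.
\end{proposition}

\noindent
Proof. \quad Suppose that $n$ factors are Roman. The product contains $n$ vectors from the span of the $b_p-\frac p2a_p$, which has dimension $N_1$. Its other $2N-n$ vectors lie in the span of the $a_p$, which has dimension $2N-N_1$. Hence it vanishes unless $n=N_1$.

Put $d(t)=2\sin(t/2)$, so that $d(t-t')^2=|e^{it}-e^{it'}|^2$. The Vandermonde determinant reads
$\det[e^{ipt_j}]_{j=1,\dots,n;\,p\in\Lambda_n}=\prod_{j<l}i\,d(t_l-t_j)$.
Let $\doteq$ denote equality up to a power of $i$ depending only on $N_1,N_2$. Then
\begin{align}
\chi_R(\theta_1)\cdots\chi_R(\theta_{N_1})&\doteq\prod_{j<l}d(\theta_l-\theta_j)\prod_{p\in P_R}\Big(b_p-\frac p2a_p\Big),\label{V1}\\
\psi(t_1)\cdots\psi(t_{N_1+2N_2})&\doteq\prod_{j<l}d(t_l-t_j)\prod_{p\in P}a_p .\label{V2}
\end{align}
In (\ref{V2}) take the $t_j$ to be $\theta_1,\dots,\theta_{N_1},\phi_1,\phi_1+h,\dots,\phi_{N_2},\phi_{N_2}+h$. Divide by $h^{N_2}$ and let $h\to0$. Since $d(h)/h\to1$ and $\psi(\phi)\psi(\phi+h)/h\to\psi(\phi)\psi'(\phi)=2i\gamma_G(\phi)$, we get
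$$
2^{N_2}\prod_j\psi(\theta_j)\prod_\alpha\gamma_G(\phi_\alpha)\doteq
\prod_{j<l}d(\theta_l-\theta_j)\prod_{\alpha<\beta}d(\phi_\beta-\phi_\alpha)^4
\prod_{j,\alpha}d(\phi_\alpha-\theta_j)^2\prod_{p\in P}a_p .
$$
Multiplication by (\ref{V1}) gives (\ref{prod}), with $\tau\doteq2^{-N_2}\prod_{p\in P}a_p\prod_{p\in P_R}b_p$. \hfill$\square$

\subsection{A Pfaffian identity}
For a 2-form $\omega$ write $\omega^{[m]}=\omega^m/m!$, and set $\omega^{[m]}=0$ for $m<0$.

\begin{proposition}\label{pWick}
Let $u_1,v_1,\dots,u_N,v_N$ be a basis of $V$, and let $\omega=\sum_{j=1}^Nr_ju_jv_j$ with all $r_j\ne0$. Define an antisymmetric bilinear form on $V$ by $\langle u_j,v_j\rangle=-\langle v_j,u_j\rangle=1/r_j$, all other pairings of basis vectors being zero. Then $\omega^{[N]}\neq0$, and for all $f_1,\dots,f_{2k}\in V$,
\begin{equation}\label{wick}
f_1\cdots f_{2k}\,\omega^{[N-k]}=\Pf[\langle f_j,f_l\rangle]_{j,l=1,\dots,2k}\;\omega^{[N]} .
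\end{equation}
\end{proposition}

\noindent
Proof. \quad The terms of $\omega$ commute and have square zero, so $\omega^{[m]}=\sum_{|J|=m}\prod_{j\in J}r_ju_jv_j$. In particular $\omega^{[N]}\ne0$. Both sides of (\ref{wick}) are multilinear and alternating in the $f_l$. We may therefore take the $f_l$ to be distinct basis vectors, in any convenient order.

If they form $k$ complete pairs $u_j,v_j$ $(j\in T)$, both sides equal $\omega^{[N]}\prod_{j\in T}r_j^{-1}$. Otherwise they meet more than $k$ pairs. No $J$ of size $N-k$ avoids all of these, so the left side is zero. Also some $f_l$ lacks its partner, so the matrix on the right has a zero row. \hfill$\square$

\subsection{The correlations as Pfaffians}
Each entry $f$ of the kernel will be a sum
\begin{equation}\label{sum}
f(x)=\frac1{2\pi}\sum_{p\in P}\hat f(p)e^{ipx},
\end{equation}
with coefficients $\hat f(p)$ given by the table
\begin{equation}\label{table}
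\begin{array}{c|cccccc}
 f& S_R&S_G&D&I_{RR}&I_{RG}=I_{GR}&I_{GG}\\ \hline
p\in P_R&1&0&0&-p&p/2&0\\
p\in P_G&0&1/2&-1/p&0&0&p/4
\end{array}
\end{equation}
For $s,s'\in\{R,G\}$ let
\begin{equation}\label{K}
K_{ss'}(x)=\begin{bmatrix}S_{s'}(x)&-D(x)\\ I_{ss'}(x)&S_s(x)\end{bmatrix}.
\end{equation}

\begin{theorem}\label{main}
For all $N_1,N_2,k_1,k_2\ge0$,
\begin{equation}\label{pf}
\rho_{(k_1,k_2)}(x_1,\dots,x_k)=\Pf\Big([K_{s_js_l}(x_j-x_l)]_{j,l=1,\dots,k}\,Z_{2k}^{-1}\Big).
\end{equation}
\end{theorem}

\noindent
Proof. \quad Put $\omega_s=\int_0^{2\pi}\gamma_s(x)\,dx$ and $\omega=\omega_R+\omega_G$. The $a_p$ with $p\in P_R$ cancel from $\chi_R+\chi_G$, so orthogonality of the exponentials gives
\begin{equation}\label{omega}
\omega=2\pi\sum_{p\in P_R}a_{-p}b_p+2\pi\sum_{p\in P_G,\ p>0}p\,a_{-p}a_p .
\end{equation}
Every basis vector occurs here exactly once. Thus Proposition \ref{pWick} applies, and up to antisymmetry the nonzero pairings are
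\begin{equation}\label{pair}
2\pi\langle a_p,b_{-p}\rangle=1\quad(p\in P_R),\qquad
2\pi\langle a_p,a_{-p}\rangle=-1/p\quad(p\in P_G).
\end{equation}

Let $\Gamma=\gamma_{s_1}(x_1)\cdots\gamma_{s_k}(x_k)$. By the binomial theorem,
$$
\Gamma\,\omega^{[N-k]}=\sum_{m_1+m_2=N-k}\Gamma\,\omega_R^{[m_1]}\omega_G^{[m_2]} .
$$
Each term is $1/(m_1!\,m_2!)$ times an integral of a product of $N$ forms $\gamma_s$. By Proposition \ref{pW}, only $m_1=N_1-k_1$, $m_2=N_2-k_2$ can contribute, and its integrand is $W\tau$. Comparison with (\ref{rho}) shows that
\begin{equation}\label{key}
\Gamma\,\omega^{[N-k]}=\rho_{(k_1,k_2)}\,\frac{C(N_1,N_2)}{N_1!\,N_2!}\,\tau=\rho_{(k_1,k_2)}\,\omega^{[N]},
\end{equation}
where the second equality follows from the case $k=0$ of the first. By (\ref{wick}), $\rho_{(k_1,k_2)}$ is therefore the Pfaffian of the pairings of $\psi(x_1),\chi_{s_1}(x_1),\dots,\psi(x_k),\chi_{s_k}(x_k)$.

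It remains to read off these pairings. Only opposite labels are paired in (\ref{pair}), so
$$
\Big\langle\sum_pf_pe^{ipx},\sum_pg_pe^{ipy}\Big\rangle=\sum_p\langle f_p,g_{-p}\rangle e^{ip(x-y)}
$$
for any two of the sums (\ref{fields}). The numbers $2\pi\langle f_p,g_{-p}\rangle$ are the entries of (\ref{table}). For example, $\chi_R$ with $\chi_R$ gives $2\pi\langle b_p-\frac p2a_p,\,b_{-p}+\frac p2a_{-p}\rangle=-p$ on $P_R$, and every other nonzero entry comes from a single pairing in (\ref{pair}). Since $S_s$ is even,
\begin{equation}\label{block}
\begin{bmatrix}\langle\psi(x),\psi(y)\rangle&\langle\psi(x),\chi_{s'}(y)\rangle\\
\langle\chi_s(x),\psi(y)\rangle&\langle\chi_s(x),\chi_{s'}(y)\rangle\end{bmatrix}
=\begin{bmatrix}D(x-y)&S_{s'}(x-y)\\-S_s(x-y)&I_{ss'}(x-y)\end{bmatrix},
\end{equation}
and this is $K_{ss'}(x-y)Z_2^{-1}$. \hfill$\square$

\smallskip
The value of the normalization was not used, but it comes out as well. The positive elements of $P_G$ are $(N_1+2j-1)/2$, $j=1,\dots,N_2$. Comparing the moduli of the coefficients of $\tau$ and $\omega^{[N]}$ in (\ref{key}) gives
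$$
C(N_1,N_2)=(2\pi)^NN_1!\,N_2!\prod_{j=1}^{N_2}(N_1+2j-1),
$$
which for even $N_1$ is the value recorded in \cite{FS11}.

\subsection{The bulk limit}
For each column $f$ of (\ref{table}), define $\hat f(p)$ for real $p$ by the first row when $|p|<\rho_R/2$, by the second row when $\rho_R/2<|p|<\rho_R/2+\rho_G$, and as zero otherwise. Set
\begin{equation}\label{bulkf}
f^{\rm bulk}(x)=\int_{-\infty}^\infty\hat f(p)e^{2\pi ipx}\,dp,
\end{equation}
with a principal value for $D$ if $\rho_R=0$. Let $K^{\rm bulk}_{ss'}$ be (\ref{K}) with these entries.

\begin{proposition}\label{pbulk}
Let $L\to\infty$ with $N_1/L\to\rho_R$ and $N_2/L\to\rho_G$. Then, uniformly for bounded $x_j$, the functions $(2\pi/L)^k\rho_{(k_1,k_2)}(2\pi x_1/L,\dots,2\pi x_k/L)$ converge to
\begin{equation}\label{pfbulk}
\rho^{\rm bulk}_{(k_1,k_2)}(x_1,\dots,x_k)=
\Pf\Big([K^{\rm bulk}_{s_js_l}(x_j-x_l)]_{j,l=1,\dots,k}\,Z_{2k}^{-1}\Big).
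\end{equation}
\end{proposition}

\noindent
Proof. \quad In (\ref{block}) multiply each $\psi$ by $\sqrt{2\pi}$ and each $\chi_s$ by $\sqrt{2\pi}/L$. This multiplies the Pfaffian by $(2\pi/L)^k$, and the entries $D,S,I$ by $2\pi$, $2\pi/L$, $2\pi/L^2$. Their coefficients in (\ref{table}) are homogeneous in $p$ of degrees $-1,0,1$. At the argument $2\pi x/L$ each entry is thus a Riemann sum for (\ref{bulkf}), with nodes $q=p/L$ and mesh $1/L$. After combining $q$ with $-q$, the integrand on each range is a constant multiple of $\cos2\pi qx$, $q\sin2\pi qx$ or $q^{-1}\sin2\pi qx$. These are jointly continuous in $(q,x)$, including at $q=0$, so the sums converge uniformly for bounded $x$. \hfill$\square$

\section{Some properties of the correlations}
In this section all quantities are those of the bulk, and we omit the superscript.

\subsection{Two-point functions and the classical cases}
For $k=2$, formula (\ref{pfbulk}) reads
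$$
\rho_{ss'}(x,0)=\rho_s\rho_{s'}-S_s(x)S_{s'}(x)-D(x)I_{ss'}(x).
$$
For general $k$, each term of the Pfaffian contains equally many factors $D$ and $I$. If $(\rho_R,\rho_G)=(1,0)$ then $D=0$, so $\rho_{(k,0)}=\det[S_R(x_j-x_l)]$, which is the first expression in (\ref{dyson}). If $(\rho_R,\rho_G)=(0,1)$ then $S_G=S$, $-D(x)=4\pi i\int_0^xS(t)\,dt$ and $I_{GG}=S'/(4\pi i)$. The factors $4\pi i$ cancel, and $\rho_{(0,k)}$ is the second expression in (\ref{dyson}).

\subsection{Screening sum rules}
The truncated correlations $\rho^T$ are defined by requiring that each correlation be the sum, over set partitions of its arguments, of the product of the $\rho^T$ of the blocks. We use Dyson's cycle expansion \cite{Dy70}. It states that if $Q$ has $2\times2$ blocks $Q_{jl}$ and $QZ_{2k}^{-1}$ is antisymmetric, then $\Pf(QZ_{2k}^{-1})$ is the sum over permutations of $\{1,\dots,k\}$ of the product, over cycles $(j_1\cdots j_m)$, of $(-1)^{m-1}\frac12\Tr(Q_{j_1j_2}\cdots Q_{j_mj_1})$. With $Q_{jl}=K_{s_js_l}(x_j-x_l)$ it follows that
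\begin{equation}\label{cyc}
\rho^T_{(k_1,k_2)}=(-1)^{k-1}\sum_{\text{cycles }(j_1\cdots j_k)}\tfrac12\Tr(Q_{j_1j_2}\cdots Q_{j_kj_1}).
\end{equation}

\begin{proposition}\label{psum}
Let $\rho_R>0$ and $k\ge1$. With $x$ the position of the additional particle,
\begin{equation}\label{rules}
\int_{-\infty}^\infty\rho^T_{(k_1+1,k_2)}\,dx=-k_1\,\rho^T_{(k_1,k_2)},\qquad
\int_{-\infty}^\infty\rho^T_{(k_1,k_2+1)}\,dx=-k_2\,\rho^T_{(k_1,k_2)} .
\end{equation}
\end{proposition}

\noindent
Proof. \quad On the two ranges of $p$, the matrix
$\begin{bmatrix}\hat K_{RR}&\hat K_{RG}\\ \hat K_{GR}&\hat K_{GG}\end{bmatrix}$ equals respectively
$$
\left[\begin{array}{cc|cc}1&0&0&0\\-p&1&p/2&1\\ \hline 1&0&0&0\\p/2&0&0&0\end{array}\right],
\qquad
\left[\begin{array}{cc|cc}0&1/p&1/2&1/p\\0&0&0&0\\ \hline 0&1/p&1/2&1/p\\0&1/2&p/4&1/2\end{array}\right].
$$
Let $E={\rm diag}(0,1)$. Multiplying the blocks shows that on both ranges
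\begin{align}
\hat K_{sR}\hat K_{Rs'}&=\delta_{sR}\,E\hat K_{ss'}+\delta_{s'R}\,\hat K_{ss'}(\mathbb I_2-E),\label{c1}\\
\hat K_{sR}\hat K_{Rs'}+\hat K_{sG}\hat K_{Gs'}&=\hat K_{ss'}.\label{c2}
\end{align}
The entries are bounded and have compact support. The kernels are therefore square integrable, and by Parseval's formula the same identities hold for them, with products replaced by absolutely convergent convolutions.

Each cycle on $k+1$ points arises exactly once by inserting the new point into one of the $k$ links of a cycle on the old points. Insert a Roman point, integrate using (\ref{c1}), and sum over the links. Each old Roman point receives a factor $E$ from its outgoing link and a factor $\mathbb I_2-E$ from its incoming link. These two contributions add up to the original trace, so the total is $k_1$ times that trace. By (\ref{c2}), insertions of the two species together give $k$ times the trace, so a Greek insertion gives $k_2$ times the trace. The sign in (\ref{cyc}) now yields (\ref{rules}). \hfill$\square$

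\smallskip
Adding the two rules gives the screening of total particle density found in \cite[\S3.2]{FS11}. It is stated there that, beyond the two-point functions, separate rules are confined to $k_1=0$. Proposition \ref{psum} shows that no such restriction is needed. The discrepancy lies in the lower left entry of the convolution of $K_{RR}$ with itself. By (\ref{c1}) this is $2I_{RR}$, whereas in \cite{FS11} it appears without the factor 2.

\appendix
\section{Appendix}
Here we check that Theorem \ref{main} and Proposition \ref{pbulk} give the kernels of \cite[Props.~2.3 and 2.4]{FS11}. This comparison plays no part in the proofs above. Suppose that at each point we make a replacement
\begin{equation}\label{gauge}
(\psi,\chi_s)\mapsto\big(g_s\psi,\ g_s^{-1}(\chi_s+c_s\psi)\big)
\end{equation}
in (\ref{block}), with $g_s$ a nonvanishing scalar function and $c_s$ a constant. This is a simultaneous row and column operation of determinant one, so the Pfaffian is unchanged.

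In the bulk take $g_R=e^{\pi i\rho_Rx}$, $g_G=1$ and $c_R=c_G=0$. The functions called $S_R^{\rm bulk}$, $S_G^{\rm bulk}$, $D^{\rm bulk}$, $I_R^{\rm bulk}$, $I_G^{\rm bulk}$ in \cite{FS11} are, in our notation and at the argument $x-y$,
$$
e^{\pi i\rho_R(x-y)}S_R^{\rm bulk},\quad S_G^{\rm bulk},\quad D^{\rm bulk},\quad -I^{\rm bulk}_{RR},\quad -I^{\rm bulk}_{GG}.
$$
With these substitutions, (\ref{gauge}) turns (\ref{pfbulk}) into \cite[Prop.~2.4]{FS11} entry by entry.

For the finite system let $N_1$ be even, and take $g_R=e^{i(N_1-1)x/2}$, $c_R=0$, $g_G=e^{ix/2}$, $c_G=1/4$. Label the monomial of degree $m$ by $p=m-(N_1+2N_2-1)/2\in P$. Put $\sigma_p=\pi\zeta\sgn p$ on $P_R$ and $\sigma_p=0$ on $P_G$. The skew orthogonal pairs of \cite[\S2.2]{FS11} then have labels $(-p,p)$, $p>0$, and normalizations $4\pi(\sigma_p+p)$. As functions of the angle, the four families used in \cite[\S2.3]{FS11} are
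\begin{align*}
\psi_p^{(R)}&=g_Re^{ipx},&\epsilon_R\psi_p^{(R)}&=g_R^{-1}\sigma_pe^{ipx},\\
\psi_p^{(G)}&=g_Ge^{ipx},&\epsilon_G\psi_p^{(G)}&=g_G^{-1}(p/2+c_G)e^{ipx}.
\end{align*}
The kernel entry formed there from two of these families, $f$ and $h$, is
$$
-\frac1{2\pi}\sum_{p\in P}\frac{f_p(x)h_{-p}(y)}{\sigma_p+p},
$$
except that $\tilde I_{RR}$ has the further term $-(2\pi g_R(x)g_R(y))^{-1}\sum_p\sigma_pe^{ip(x-y)}$. After undoing (\ref{gauge}), the entries have the form (\ref{sum}). In the order of the columns of (\ref{table}), their coefficients are
$$
\frac1{\sigma_p+p}\Big(\sigma_p,\ \ \frac p2,\ \ -1,\ \ -p\,\sigma_p,\ \ \frac{p\,\sigma_p}2,\ \ \frac{p^2}4\Big).
$$
On $P_G$ this is the second row of (\ref{table}), and on $P_R$ it tends to the first row as $\zeta\to\infty$. The kernel of \cite[Prop.~2.3]{FS11} is defined by this limit, so that proposition is the case of Theorem \ref{main} with $N_1$ even.

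\end{document}
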